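# Contact instantons at Legendrian punctures: the sharp growth condition and uniqueness of the limit chord

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh proved that a contact instanton with Legendrian boundary, finite π-energy, bounded gradient and relatively compact image subconverges to Reeb chords and has zero asymptotic charge. We replace the gradient bound by the growth condition $o(e^{\pi\tau})$ along one sequence of slices. For compact Legendrians and a complete Reeb flow, we also remove the assumption on the image. The growth condition is sharp: at growth $O(e^{\pi\tau})$ there may be no Reeb chord at all. We then prove convergence to a single chord, without nondegeneracy, in dimension three, for real analytic data, and in the Morse–Bott case. For smooth data, convergence can fail in every dimension at least five. This answers a question of Cant.

## 1. Introduction

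### Setting

Let $(M^{2n+1},\lambda)$ be a contact manifold without boundary, with Reeb field $X$ and Reeb flow $\phi^t$. Let $\Pi$ be the projection to $\xi=\ker\lambda$ along $X$, and let $J$ be a smooth $d\lambda$-compatible complex structure on $\xi$. We use the metric $\lambda^2+d\lambda(\cdot,J\Pi\,\cdot)$. Let $R_0,R_1$ be properly embedded Legendrian submanifolds, which may intersect or coincide.

Put $S=[0,\infty)\times[0,1]$, with coordinates $(\tau,t)$. An *end* is a smooth map $w:S\to M$ satisfying
$$\Pi w_t=J\Pi w_\tau,\qquad d(w^*\lambda\circ j)=0,\qquad w(\tau,i)\in R_i\quad(i=0,1).$$
This is a contact instanton near a boundary puncture. Write $w(\tau)$ for the path $w(\tau,\cdot)$, and set
$$E^\pi(w)=\int_Sw^*d\lambda,\qquad T=\lim_{\tau\to\infty}\int_0^1\lambda(w_t)\,dt,\qquad Q(\tau)=-\int_0^1\lambda(w_\tau)\,dt .$$
The *action* $T$ is finite when $E^\pi(w)$ is. As in [OY], the *asymptotic charge* is $\lim Q(\tau)$.

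Write $w^*\lambda\circ j=da$. Then $u=(a,w)$ is holomorphic in $\mathbb R_r\times M$, where $J$ is extended by $J\partial_r=X$. Its *Hofer energy* is $\sup_\varphi\int u^*d(\varphi(r)\lambda)$, the supremum being over smooth nondecreasing $\varphi:\mathbb R\to[0,1]$.

A *chord of action* $T\in\mathbb R$ is a path $\gamma(t)=\phi^{Tt}(p)$ with $\gamma(i)\in R_i$. Its *nullity* is
$$\nu(\gamma)=\dim\big(d\phi^T(T_{\gamma(0)}R_0)\cap T_{\gamma(1)}R_1\big)\le n .$$
It is *nondegenerate* if $\nu(\gamma)=0$. It is *Morse–Bott* if the endpoint pairs of the chords $C^1$-close to $\gamma$ form a submanifold of $R_0\times R_1$ of dimension $\nu(\gamma)$. Nondegenerate chords are Morse–Bott.

### Previously known results

Oh [Oh1], and in expanded form Oh–Yu [OY], assume that

1. $E^\pi(w)<\infty$,
2. $\sup|dw|<\infty$,
3. $w(S)$ is relatively compact.

They prove subsequential convergence to chords and vanishing of the charge. For nondegenerate chords they prove exponential convergence. On noncompact manifolds, Oh [Oh2] obtains $C^0$ bounds from a convexity condition at infinity.

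For closed $M$, Abbas [Ab] (in dimension three) and Cant [Ca] (in all dimensions) obtain the corresponding convergence results from finite Hofer energy. Cant [Ca, Remark 7] asks whether $\lim w(\tau)$ exists without nondegeneracy, and suggests that a Morse–Bott condition should suffice.

Morse–Bott convergence is known for chords in a prequantization setting [Ch, Theorem 3.5], and for closed orbits [Bo, OW]. Siefring [Si] showed that limits at *interior* punctures can be nonunique, already in dimension three. For finite-area curves with real analytic *Lagrangian* boundary, Solomon–Verbitsky [SV] proved continuity at boundary punctures.

### New results

**Theorem A.** Let $w$ be an end. Assume either

- **(H1)** $w(S)$ is relatively compact, or
- **(H2)** $R_0$ is compact and the Reeb flow is complete.

Then the following are equivalent.

- **(i)** $E^\pi(w)<\infty$ and $\displaystyle\liminf_{\tau\to\infty}e^{-\pi\tau}\int_0^1|\lambda(w_t)|\,dt=0$.
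- **(ii)** The Hofer energy is finite.
- **(iii)** $\sup|dw|<\infty$.
- **(iv)** $E^\pi(w)<\infty$, and every sequence $s_k\to\infty$ has a subsequence along which $w(s_k+\tau,t)$ converges in $C^\infty_{\rm loc}(\mathbb R\times[0,1])$ to a chord $\gamma(t)$ of action $T$.

If these hold, then $w(S)$ is relatively compact, $Q(\tau)\to0$, and $\int_0^\infty|Q|\,d\tau<\infty$.

The main new implication is (i)⇒(iv). Hypothesis (H2) imposes no convexity, no bounded geometry, and no condition on $J$ at infinity.

Call an end *regular* if it satisfies (iv), and let $\omega(w)$ be its set of limit chords.

**Theorem B.** Let $w$ be a regular end. Suppose that some $\gamma\in\omega(w)$ satisfies one of the following.

- **(a)** $\nu(\gamma)\le1$. This always holds if $\dim M=3$.
- **(b)** $M,\lambda,R_0,R_1$ are real analytic near $\gamma$. Here $J$ need only be smooth.
- **(c)** $\gamma$ is Morse–Bott.

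Then $w(\tau)\to\gamma$ in $C^\infty$. There is $\delta>0$ such that the rate in every $C^k$ is $O(\tau^{-\delta})$ in case (b) and $O(e^{-\delta\tau})$ in case (c).

**Corollary.** On a closed contact three-manifold, for arbitrary smooth $\lambda,J,R_0,R_1$, an end of finite π-energy satisfies exactly one of two alternatives. Either it converges smoothly to a single chord, or there is $c>0$ such that $w(\tau)$ has length at least $ce^{\pi\tau}$ for all large $\tau$.

Both theorems are sharp.

**Theorem C.**

1. There is a closed contact five-manifold with compact Legendrians $R_0,R_1$ and an end $w$ such that $E^\pi(w)<\infty$ and $|dw|=O(e^{\pi\tau})$, although no Reeb trajectory meets both $R_0$ and $R_1$.
2. Let $R_0$ be any compact Legendrian in any $(M,\lambda)$ of dimension at least five. There are a disjoint Legendrian $R_1$, arbitrarily $C^\infty$-close to $R_0$, a compatible $J$, and a regular end $w$ for which $\omega(w)$ is a circle of chords.

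Thus the answer to Cant's question is yes in dimension three and no in every higher dimension. The method also shows that Siefring's phenomenon cannot occur for analytic contact forms.

**Theorem D.** Let $(M,\lambda)$ be closed and real analytic, with $J$ smooth. Let $(a,w):[0,\infty)\times\mathbb R/\mathbb Z\to\mathbb R\times M$ be holomorphic, with finite Hofer energy and action $T\ne0$. Then $w(\tau)$ converges to a single parametrized closed Reeb orbit. For some $\delta>0$, the rate is $O(\tau^{-\delta})$ in every $C^k$.

**Sources of ideas.** Combining Łojasiewicz's inequality with an isoperimetric inequality follows [SV]. The additional issue here is that $d\lambda$ does not control motion in the Reeb direction, and Lemma 1 supplies this control. The argument for nullity one adapts an idea from gradient-like dynamics [HR, BP]. Theorem C(2) adapts constructions of Floer [Fl] and Siefring [Si]. Theorem C(1) is motivated by holomorphic curves joining homoclinic orbits [CS].

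## 2. The Reeb component

Throughout, $\|\cdot\|$ is the $L^2$ norm in $t$, and constants may depend on $w$. Put
$$f=\lambda(w_\tau),\qquad g=\lambda(w_t),\qquad \rho=|\Pi w_\tau|^2=|\Pi w_t|^2=d\lambda(w_\tau,w_t).$$
Then
$$a_\tau=g,\qquad a_t=-f,\qquad \Delta a=g_\tau-f_t=\rho\ge0,\qquad a_t|_{t=0,1}=0. \tag{1}$$
When $E^\pi(w)<\infty$, set $m(\tau)=\|\Pi w_\tau\|$ and $E(s)=\int_s^\infty m^2\,d\tau$. Stokes' theorem gives
$$E(\tau)=T-\int_0^1g\,dt,\qquad E'=-m^2. \tag{2}$$

**Lemma 1.** Suppose $E^\pi(w)<\infty$. Suppose also that $\int_0^1|g|\,dt$ or $\int_0^1|a|\,dt$ is $o(e^{\pi\tau})$ along some sequence $\tau\to\infty$. Then
$$\int_s^\infty\|f(\tau)\|\,d\tau\le C\big(e^{-\pi s/2}+E(s/2)\big)\qquad(s\ge0). \tag{3}$$
The same holds for holomorphic half-cylinders $(a,w)$.

*Proof.* For $k\ge1$ put $\mu=k\pi$ and $a_k(\tau)=\int_0^1a\cos(\mu t)\,dt$, and define $\rho_k$ likewise. By (1),
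$$a_k''-\mu^2a_k=\rho_k,\qquad |\rho_k|\le m^2\in L^1(0,\infty).$$
Hence $a_k=c_k\sinh(\mu\tau)+a_k(0)e^{-\mu\tau}+b_k$ for some constant $c_k$, where
$$b_k(\tau)=-\frac1{2\mu}\int_0^\infty\big(e^{-\mu|\tau-\sigma|}-e^{-\mu(\tau+\sigma)}\big)\rho_k(\sigma)\,d\sigma .$$
Both $b_k$ and $b_k'$ are bounded. If $c_k\neq0$, then $|a_k|$ and $|a_k'|$ both exceed a positive multiple of $e^{\pi\tau}$ for all large $\tau$. Since $|a_k|\le\int|a|\,dt$ and $|a_k'|\le\int|g|\,dt$, the hypothesis forces every $c_k$ to vanish.

Integration by parts gives $\int_0^1f\sin(\mu t)\,dt=\mu a_k$, so $\|f\|^2=2\sum_{k\geq1}|k\pi a_k|^2$. Minkowski's integral inequality in $\ell^2$ now yields
$$\|f(\tau)\|\le e^{-\pi\tau}\|f(0)\|+\int_0^\infty\kappa(\tau-\sigma)\,m(\sigma)^2\,d\sigma,$$
where
$$\kappa(x)=\Big(\sum_{k\ge1}e^{-2k\pi|x|}\Big)^{1/2}=(e^{2\pi|x|}-1)^{-1/2}.$$
The kernel $\kappa$ is integrable on $\mathbb R$ and is $O(e^{-\pi|x|})$ at infinity. Integrate over $\tau\ge s$ and split the $\sigma$-integral at $s/2$. This gives (3).

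On a cylinder, use $a_k=\int_0^1ae^{-2\pi ikt}dt$ and $\mu=2\pi k$. The function $f=-a_t$ has mean zero, so the same estimates apply. ∎

## 3. Proof of Theorem A

### A local compactness lemma

Let $(W,\Omega)$ be a symplectic manifold with a compatible almost complex structure and its associated metric. The metric may be incomplete. Let $L_0,L_1$ be properly embedded Lagrangians. For $z\in\mathbb R\times[0,1]$ and $\eta<1/2$, let $B_\eta(z)$ be the intersection of the strip with the closed disc of radius $\eta$ about $z$. Holomorphic maps on $B_\eta(z)$ are required to send $\{t=i\}$ into $L_i$.

We use two standard facts. Both involve only the geometry near a given compact set $K'\subset W$.

- *Monotonicity* [Sk, Propositions 4.3.1 and 4.7.2]. There are $c,\delta_0>0$ with the following property. Suppose a nonconstant compact connected holomorphic curve passes through $x\in K'$ and has boundary in $L_i\cup(W\setminus B(x,\delta))$, where $\delta\le\delta_0$. Then its area is at least $c\delta^2$.
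- *Small-area compactness* [MS, Lemma 4.3.1 and Theorem 4.1.1]. There is $\epsilon_0>0$, independent of $\eta$ and $z$, such that the holomorphic maps $B_\eta(z)\to K'$ of area less than $\epsilon_0$ are precompact in $C^\infty(B_{\eta/2}(z))$.

**Lemma 2.** For each compact $K\subset W$ there is $\epsilon>0$ such that, for every $z$ and $\eta$, the holomorphic maps $u:B_\eta(z)\to W$ satisfying
$$\int u^*\Omega<\epsilon,\qquad u(B_{\eta/2}(z))\cap K\neq\emptyset$$
are precompact in $C^\infty(B_{\eta/4}(z))$.

*Proof.* Choose a compact neighbourhood $K'$ of $K$. Choose $\delta\le\delta_0$ so that $K'$ contains the closed $4\delta$-neighbourhood of $K$. Take
$$\epsilon<\min\{\epsilon_0,\ c\delta^2,\ \delta^2\log2/(2\pi)\}.$$
It suffices to show that $u(B_{\eta/2})\subset K'$, and we may assume $u$ is nonconstant.

Let $\Gamma_r$ be the circular part of $\partial B_r$, which is connected, and let $\ell(r)$ be the length of $u|_{\Gamma_r}$. Cauchy–Schwarz gives
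$$\int_{\eta/2}^\eta\frac{\ell(r)^2}{2\pi r}\,dr<\epsilon.$$
So $\ell(r)<\delta$ for some $r\in(\eta/2,\eta)$.

Pick $x\in u(B_{\eta/2})\cap K$. By monotonicity, $u(\Gamma_r)$ meets $B(x,\delta)$, so it lies in $B(x,2\delta)$. If $u(B_r)$ left $B(x,4\delta)$, it would contain a point $x'\in K'$ at distance $4\delta$ from $x$. Then $u(\Gamma_r)$ would miss $B(x',\delta)$, contradicting monotonicity. ∎

### Finite π-energy and (3) imply (iv)

We apply Lemma 2 with $W=\mathbb R\times M$, $\Omega=d(e^r\lambda)$ and $L_i=\mathbb R\times R_i$. Let $\bar a(\tau)=\int_0^1a\,dt$. Given $s_k\to\infty$, define the holomorphic maps
$$u_k(\tau,t)=(\alpha_k,w_k)(\tau,t)=\big(a(s_k+\tau,t)-\bar a(s_k),\ w(s_k+\tau,t)\big).$$

*Step 1: the area does not concentrate.* By (1) and (2),
$$|a(\tau,t)-\bar a(\tau)|\le\|f(\tau)\|,\qquad \bar a'(\tau)\to T. \tag{4}$$
Together with (3), this shows that $\alpha_k\to T\tau$ in $L^1_{\rm loc}$.

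Extend $\alpha_k$ in $t$ by repeated even reflection. By (1), the extensions are $C^2$ and subharmonic. The sub-mean-value inequality bounds them above on compact sets, uniformly in $k$. Hence $e^{\alpha_k}\to e^{T\tau}$ in $L^1_{\rm loc}$.

By (1) again, $u_k^*\Omega=\Delta(e^{\alpha_k})\,d\tau\wedge dt$. These nonnegative densities therefore converge, as distributions, to $T^2e^{T\tau}$. Testing against a cutoff function gives, for $z\in\Sigma_N:=[-N,N]\times[0,1]$,
$$\limsup_k\int_{B_\eta(z)}u_k^*\Omega\le4\pi\eta^2\,T^2e^{|T|(N+1)}. \tag{5}$$

*Step 2: a starting point.* Fix $N\ge1$. Under (H1), put $K_M=\overline{w(S)}$. Under (H2), put
$$K_M=\{\phi^{Tt}(p):p\in R_0,\ 0\le t\le1\}.$$
Let $K$ be a compact neighbourhood of $K_0=\{T\tau:|\tau|\le N+1\}\times K_M$. Take $\epsilon$ from Lemma 2, and choose $\eta$ so that the right side of (5) is less than $\epsilon$.

By (3), there are $\tau_k\in[0,1]$ with $\|f(s_k+\tau_k)\|\to0$. By (4) and the boundary condition, $u_k(\tau_k,0)\in K$ for large $k$. Pass to a subsequence with $(\tau_k,0)\to z_1$. By Lemma 2, a further subsequence converges smoothly on $B_{\eta/4}(z_1)$.

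*Step 3: propagation.* Cover $\Sigma_N$ by finitely many sets $B_{\eta/4}(z_j)$ with $z_j\in\Sigma_N$, starting with $z_1$, so that each later set meets an earlier one. Suppose a subsequence converges on the union of the first $j$ sets.

The limit has first component $T\tau$ by Step 1, and it has zero π-energy. By (1), its second component satisfies
$$\partial_\tau w_\infty=0,\qquad\partial_tw_\infty=TX(w_\infty). \tag{6}$$
The limit takes values in $K_0$. This is immediate under (H1). Under (H2), equation (6) shows that $\phi^{-Tt}(w_\infty(\tau,t))$ is constant on the connected union, with value $w_\infty(z_1)\in R_0$.

Consequently $u_k(B_{\eta/4}(z_{j+1}))$ meets $K$ for large $k$. Lemma 2 and (5) give a subsequence that also converges on this set.

Induction on $j$, followed by a diagonal argument in $N$, gives a limit on the whole strip. It satisfies (6) and the boundary conditions, so it is a chord of action $T$. This proves (iv).

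### Completion of the proof

*(i)⇒(iv).* Apply Lemma 1 and the preceding argument.

*(iv)⇒(iii) and (i).* Apply (iv) to the $\tau$-coordinates of any divergent sequence in $S$. This shows that $dw$ is bounded and that $w(S)$ is relatively compact. Condition (i) follows.

*(iii)⇒(ii).* By Stokes' theorem and the Legendrian boundary condition, the integral of $u^*d(\varphi\lambda)$ over $[0,s]\times[0,1]$ is at most $2\sup|g|$.

*(ii)⇒(iv).* We have
$$u^*d(\varphi\lambda)=\big(\varphi'(a)|\nabla a|^2+\varphi(a)\rho\big)\,d\tau\wedge dt.$$
Taking $\varphi=1$ gives $E^\pi(w)<\infty$.

Let $\Theta(r)=r(1+r^2)^{-3/8}$. Since $(\Theta')^2$ is integrable, we may also take $\varphi'$ to be a positive multiple of it. Thus $b=\Theta(a)$ has finite Dirichlet integral on $S$. It follows that $\int_0^1b\,dt=O(\sqrt\tau)$, and that $\|b_t\|\le1$ along some sequence $\tau_j\to\infty$. Along this sequence, $\sup_t|b|=O(\sqrt{\tau_j})$, and so $\sup_t|a|=O(\tau_j^2)$. Lemma 1 gives (3), and hence (iv).

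Finally, (iv) gives $Q(\tau)\to0$, and (3) gives $Q\in L^1$. ∎

## 4. An isoperimetric inequality

Let $\gamma(t)=\phi^{Tt}(p)$ be a chord or a closed orbit. An *admissible path* is a path from $R_0$ to $R_1$ in the first case, and a loop in the second.

**Proposition 3.** Suppose that $M$, $\lambda$ and, for chords, $R_0,R_1$ are real analytic near $\gamma$. Then there are $\theta\in[\frac12,1)$ and $C$ such that all admissible paths $c$ in a $C^1$-neighbourhood of $\gamma$ satisfy
$$\Big|\int c^*\lambda-T\Big|^\theta\le C\,\|\Pi\dot c\|. \tag{7}$$
For smooth data and a Morse–Bott chord, (7) holds with $\theta=\frac12$.

*Proof.* **A flow box.** Choose a small ball $P\subset\mathbb R^{2n}$ and an embedding $\iota:P\to M$ transverse to $X$, with $\iota(0)=p$. In the analytic case, choose $\iota$ analytic. Let $I$ be an open interval slightly larger than the segment between $0$ and $T$. Then $\Psi(x,z)=\phi^z(\iota x)$ is a local diffeomorphism on $P\times I$, and
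$$\Psi^*\lambda=dz+\beta,\qquad\beta=\iota^*\lambda .$$
The map $(t,x,z)\mapsto(t,\Psi(x,z))$ is injective on the compact set $\{(t,0,Tt):0\le t\le1\}$, so it is a diffeomorphism near that set. Thus every path $c$ close to $\gamma$ has a unique lift $(v,z)$ close to $(0,Tt)$, even if $\gamma$ is not embedded.

The kernel of $\Pi\circ d\Psi$ is $\mathbb R\partial_z$. Therefore the Euclidean length $\ell$ of $v$ satisfies
$$\ell\le C\|\Pi\dot c\|. \tag{8}$$

**A function of the endpoints.** Let $N$ be a small neighbourhood of $y^*=(\gamma(0),\gamma(1))$. We take it in $R_0\times R_1$ for a chord, and in the diagonal of $M\times M$ for a closed orbit. The local inverses of $\Psi$ at $t=0,1$ assign to $y\in N$ two points $(x_0,z_0)$ and $(x_1,z_1)$. Define
$$D(y)=x_1-x_0,\qquad G(y)=z_1-z_0+\int_{[x_0,x_1]}\beta-T,$$
where $[x_0,x_1]$ is the straight segment. Both $D$ and $G$ vanish at $y^*$.

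With $x_s=(1-s)x_0+sx_1$, the first variation of $G$ is
$$\delta G=\big(\delta z_1+\beta(\delta x_1)\big)-\big(\delta z_0+\beta(\delta x_0)\big)+\int_0^1d\beta(\delta x_s,\,x_1-x_0)\,ds .$$
The first two brackets are the values of $\lambda$ on the endpoint variations. They vanish for chords and cancel for loops. Hence, on $N$,
$$|dG|\le C|D|. \tag{9}$$

Let $y$ be the endpoint pair of an admissible path $c$. Closing $v$ by a straight segment gives a loop of length at most $2\ell$. Its cone from $x_0$ has area at most $C\ell^2$. Stokes' theorem gives
$$\Big|\int c^*\lambda-T\Big|\le|G(y)|+C\ell^2,\qquad|D(y)|\le\ell. \tag{10}$$
Since $\ell$ is bounded and $2\theta\ge1$, inequalities (8) and (10) reduce (7) to proving
$$|G|^\theta\le C|D|\quad\text{near }y^*. \tag{11}$$

**The analytic case.** Here $G$ is analytic. Łojasiewicz's gradient inequality [Ło] states that an analytic function with $G(y^*)=0$ satisfies $|G|^\theta\le C|dG|$ near $y^*$, for some $\theta\in[\frac12,1)$. Together with (9), this gives (11).

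**The Morse–Bott case.** The chords near $\gamma$ lift to vertical segments. They therefore correspond, through their endpoints, to the points $y$ of $Z=D^{-1}(0)$. Write $\gamma_y$ for the chord corresponding to $y$, and $T_y$ for its action.

A tangent vector $(Y_0,Y_1)$ lies in $\ker dD(y)$ exactly when $d\phi^{T_y}Y_0-Y_1\in\mathbb RX$. This difference lies in $\xi$, so the condition says that it is zero. Thus, for any smooth data,
$$\dim\ker dD(y)=\nu(\gamma_y)\qquad(y\in Z). \tag{12}$$

If $\gamma$ is Morse–Bott, then $Z$ is a manifold with $T_{y^*}Z=\ker dD(y^*)$. Choose coordinates $(y',y'')$ with $Z=\{y''=0\}$. Then $D(y)=A(y)y''$ for a smooth matrix $A$ with $A(y^*)$ injective. So $|D|$ is comparable to $|y''|$.

By (9), $dG$ vanishes on $Z$, and hence so does $G$. Integrating (9) in the $y''$ direction gives $|G|\le C|y''|^2\le C|D|^2$. This is (11) with $\theta=\frac12$. ∎

## 5. Proofs of Theorems B and D

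For Theorem D we use Hofer's theorem ([Ho], in the form stated in [Si, §2]). Under the hypotheses of Theorem D, it says that every sequence $s_k\to\infty$ has a subsequence along which $w(s_k)$ converges in $C^\infty$ to a loop $\gamma$ with $\dot\gamma=TX$.

In both theorems, therefore, the family $\{w(\tau)\}$ is precompact in $C^\infty$. In particular $g$ is bounded, and (2) and (3) hold.

### Theorem B(b), Theorem B(c) and Theorem D

Let $\gamma$ be a subsequential limit to which Proposition 3 applies. Embed $M$ smoothly in a Euclidean space, and use the embedding to subtract paths.

By precompactness, there is $\eta>0$ such that $\|w(\tau)-\gamma\|\le\eta$ places $w(\tau)$ in the neighbourhood where (7) holds. For such $\tau$, (2) and (7) give
$$E^\theta\le Cm. \tag{13}$$

Suppose (13) holds on $[s,s']$. Where $E>0$, we have
$$-(E^{1-\theta})'=(1-\theta)E^{-\theta}m^2\ge cm.$$
If $E$ reaches zero, then $m$ vanishes from that point on. In either case $\int_s^{s'}m\,d\tau\le CE(s)^{1-\theta}$.

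Since $\|w_\tau\|\le m+\|f\|$, estimate (3) gives
$$\|w(s')-w(s)\|\le\varepsilon(s):=C\big(E(s)^{1-\theta}+E(s/2)+e^{-\pi s/2}\big). \tag{14}$$
The constant is independent of $s$ and $s'$, and $\varepsilon(s)\to0$.

Choose $s$ with $\|w(s)-\gamma\|+\varepsilon(s)<\eta$. By (14), there can be no first time $s'>s$ at which $\|w(s')-\gamma\|=\eta$. Hence (13) and (14) hold at all later times. The paths are therefore Cauchy in $L^2$. Their limit is $\gamma$, and $\|w(\tau)-\gamma\|\le\varepsilon(\tau)$ for large $\tau$.

By (13), $E'\le-cE^{2\theta}$. Thus $E$ decays exponentially if $\theta=\frac12$, and $E=O(\tau^{-1/(2\theta-1)})$ otherwise. Finally, apply the interpolation inequality
$$\|h\|_{C^k}\le C_k\|h\|^{1/2}\|h\|_{H^{2k+2}}^{1/2}$$
to $h=w(\tau)-\gamma$, whose Sobolev norms are bounded. This gives the stated rates. ∎

### Theorem B(a)

If $\nu(\gamma)=0$, case (c) applies. So let $\nu(\gamma)=1$.

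The set $\omega(w)$ is compact and connected, being the limit set of a precompact continuous curve of paths. A chord of action $T$ is determined by its endpoints. We may therefore identify $\omega(w)$ with a compact connected subset of $R_0\times R_1$. Near $y^*$, this subset lies in $Z=D^{-1}(0)$.

By (12), $dD(y^*)$ has rank $2n-1$. Choose $2n-1$ components of $D$ with independent differentials. After shrinking $N$, their common zero set is a smooth open arc $Y\supset Z$, and $\dim\ker dD\le1$ on $N$.

Suppose that $\omega(w)$ contains an open subarc of $Y$, and let $y$ be a point of this subarc. Then $Z=Y$ near $y$, and (12) gives $\nu(\gamma_y)=1$. So $\gamma_y$ is a Morse–Bott limit chord. By case (c), $\omega(w)$ is a single point, a contradiction.

Consequently $Y\setminus\omega(w)$ contains points arbitrarily close to $y^*$ on both sides. It follows that $y^*$ has arbitrarily small neighbourhoods in $\omega(w)$ that are both open and closed. By connectedness, $\omega(w)=\{\gamma\}$. Precompactness then gives convergence in $C^\infty$. ∎

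## 6. Sharpness

The charge already fails to vanish at the critical growth rate in a simple example. If the flow is complete and $\phi^{Tt}(p)$ is a chord, then
$$w(\tau,t)=\phi^{\,Tt+e^{\pi\tau}\sin\pi t}(p)$$
is an end with $E^\pi(w)=0$, $|dw|=O(e^{\pi\tau})$ and $Q(\tau)=-2e^{\pi\tau}$. We now show that even the existence of a chord can fail.

### Proof of Theorem C(1)

**The model.** On $W=\mathbb R^4$, with coordinates $(\sigma,z,q,p)$, put
$$\beta=\varepsilon e^\sigma(dz-p\,dq),\qquad V=\partial_q+p\,\partial_z .$$
The constant $\varepsilon>0$ will be chosen later. For $h\in\mathbb R$, define a $d\beta$-compatible complex structure by
$$J_h\partial_\sigma=\partial_z,\qquad J_hV=e^{-2h}\partial_p .$$
On $\mathbb R_h\times W$ take $\lambda=dh+\beta$, whose Reeb field is $\partial_h$. Lift $J_h$ to $\xi$ through the projection $\xi\cong TW$.

Let $\psi^s$ be the flow of $Y=q\partial_q-p\partial_p$. The map $(h,v)\mapsto(h+1,\psi^1v)$ preserves $\lambda$ and $J$. Let $M_0$ be the quotient by this map.

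Use the coordinate $\zeta=x+iy$ on the upper half-plane, and look for a solution $w=(y,v(x,y))$. The first instanton equation is $v_y=J_yv_x$, which reads
$$q_x=e^{2y}p_y,\qquad q_y=-e^{2y}p_x,\qquad(\partial_x+i\partial_y)(\sigma+iz)=-pq_y+ipq_x. \tag{15}$$
These equations imply $w^*\lambda\circ j=d(x+\varepsilon e^\sigma)$, so the second instanton equation follows.

**Solving for $p$ and $q$.** On $\{y\ge0,\ |\zeta|\ge1\}$, put
$$P=K_1(|\zeta|)\,\frac y{|\zeta|},$$
where $K_1$ is the modified Bessel function. Then $\Delta P=P$. The function $P$ vanishes for $y=0$ and is positive for $y>0$. It is $O(e^{-|\zeta|})$, as is each of its derivatives.

Set $p=e^{-y}P$, and let $q$ be a primitive of the closed form
$$e^y\big((P_y-P)\,dx-P_x\,dy\big).$$
The first two equations in (15) hold, and $|\nabla q|\le Ce^{y-|\zeta|}$. It follows that $|q|\le C(1+y)$, and that the limits $q_\pm=\lim_{x\to\pm\infty}q(x,y)$ exist and are independent of $y$.

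For $y\ge1$, the function $I(y)=\int_{\mathbb R}P\,dx$ is positive and bounded, and it satisfies $I''=I$. So $I=I_0e^{-y}$ with $I_0>0$, and
$$q_+-q_-=e^y(I'-I)=-2I_0 .$$
Normalize $q$ so that $q_\pm=\mp I_0$.

**Solving for $\sigma$ and $z$.** The right side of the last equation in (15) is $PP_x+iP(P_y-P)$. Multiply it by a radial cutoff that vanishes for $|\zeta|\le\frac32$ and equals one for $|\zeta|\ge2$. Extend the result to a function $\Phi$ on $\mathbb C$ by $\Phi(\bar\zeta)=\overline{\Phi(\zeta)}$. This function is Lipschitz, and both $\Phi$ and $\nabla\Phi$ decay exponentially. Define
$$\sigma+iz=\frac1{2\pi\zeta}*\Phi .$$
This solves the last equation in (15) for $|\zeta|\ge2$. It is real on the real axis, tends to zero at infinity, and has bounded gradient. Its gradient lies in $L^2$, by the $L^2$-boundedness of the Beurling transform.

On the upper half-plane, $z$ solves a Poisson equation with smooth right side and zero boundary values. So $z$, and hence $\sigma$, is smooth up to the boundary.

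**Estimates.** The π-energy density of $w$ is
$$\varepsilon e^\sigma\big(|\nabla\sigma|^2+e^{-2y}|\nabla q|^2\big),$$
which is bounded and integrable. The form $w^*\lambda$ is bounded too, so $|dw|$ is bounded in the coordinate $\zeta$. Substituting $\zeta=r_0e^{\pi(\tau+it)}$, with $r_0\ge2$, gives
$$E^\pi(w)<\infty,\qquad|dw|=O(e^{\pi\tau}).$$

The points $\psi^{-y}v=(\sigma,z,e^{-y}q,P)$ form a bounded set. Choose a bounded open set $B\subset W$ containing its closure. Then the image of $w$ is relatively compact in the open subset
$$O=\{(h,\psi^hv):0\le h\le1,\ v\in B\}\big/\big((0,v)\sim(1,\psi^1v)\big)$$
of $M_0$.

**The Legendrians.** The two boundary rays map into the Legendrian plane $\Lambda=\{h=z=p=0\}$. They converge to its points $(\sigma,q)=(0,\mp I_0)$.

In small Darboux balls about these two points, choose Legendrian spheres
$$R_0\subset O\cap\{q<0\},\qquad R_1\subset O\cap\{q>0\},$$
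each containing a neighbourhood of the respective point in $\Lambda$. Rescaled standard unknots whose fronts have a flat piece will do. For large $r_0$, the map $w$ is an end with boundary on $R_0,R_1$.

**Closing the manifold.** The function $H=\beta(Y)=-\varepsilon e^\sigma pq$ satisfies $\iota_Yd\beta=-dH$. Choose a compactly supported function $\chi$ equal to one near $\psi^{[0,2]}(\overline B)$. Define $\hat Y$ by $\iota_{\hat Y}d\beta=-d(\chi H)$.

Its flow $\hat\psi^s$ is independent of $\varepsilon$. The flow preserves the sign of $q$, because $\chi H$ vanishes on the hypersurface $\{q=0\}$. Moreover,
$$(\hat\psi^1)^*\beta-\beta=dk,\qquad k=\int_0^1\big(\beta(\hat Y)-\chi H\big)\circ\hat\psi^s\,ds .$$
The function $k$ is compactly supported, is proportional to $\varepsilon$, and vanishes on $\psi^{[0,1]}(B)$. Fix $\varepsilon$ so that $|k|<\frac12$.

Standard contact $\mathbb R^3$ is contactomorphic to $S^3$ minus a point. Hence its symplectization $(W,\beta)$ embeds in $\mathbb C^2$, preserving Liouville forms. Extend $\hat\psi^1$ by the identity and $k$ by zero. Choose a round closed ball $\mathbb B\subset\mathbb C^2$ about the origin with $\operatorname{supp}\chi$ in its interior.

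The form $dh+\beta$ descends to the quotient $M_1$ of $\mathbb R\times\mathbb B$ by
$$(h,v)\mapsto\big(h+1-k(v),\ \hat\psi^1v\big).$$
A fundamental domain is $\{k(v)\le h\le1\}$. Since $\hat\psi^1=\psi^1$ on $B$, the manifold $M_1$ contains $O$ with its original contact form.

Near its boundary, $M_1$ is the trivial mapping torus. The standard contact open book construction [Ge, §7.3] extends its contact form over $S^3\times D^2$, giving a closed contact manifold $M$. Keep $J$ near $\overline{w(S)}$ and extend it compatibly to $M$.

The Reeb field on $M_1$ is $\partial_h$. The parts of $M_1$ lying over $\mathbb B\cap W\cap\{q<0\}$ and $\mathbb B\cap W\cap\{q>0\}$ are therefore disjoint invariant sets. They contain $R_0$ and $R_1$ respectively, so no Reeb trajectory meets both. ∎

### Proof of Theorem C(2)

There is a smooth function on $\mathbb R^2$ with a Euclidean gradient trajectory whose forward limit set is a circle [PM, pp. 13–14]; see also [Si, §4]. Since $n\ge2$, we can place this example in a chart of $R_0$, independently of the remaining coordinates. We obtain a metric on $R_0$, a smooth function $F$, and a solution of $\dot q=\nabla F(q)$ whose limit set is a circle. After adding a constant to $F$ and rescaling $F$ and time, we may assume that $F$ is positive and as $C^\infty$-small as desired.

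By the strict Legendrian neighbourhood theorem [Ge, Theorem 6.2.2], a neighbourhood of $R_0$ in $(M,\lambda)$ is a neighbourhood of the zero section in $(J^1R_0,\,dz-p\,dq)$. Put $R_1=j^1F$.

Since $F>0$, the Legendrians $j^1(tF)$, for $0\le t\le1$, sweep out an embedded copy of $R_0\times[0,1]$. Along it there is a Lagrangian splitting
$$\xi=T\big(j^1(tF)\big)\oplus T_q^*R_0 .$$
Define $J$ there by sending the lift of $U\in T_qR_0$ in the first summand to its metric dual $U^\flat$ in the second. This is compatible with $d\lambda$. Extend it compatibly to $M$.

Now set
$$w(\tau,t)=\big(q(\tau),\ t\,dF_{q(\tau)},\ tF(q(\tau))\big).$$
The vector $w_\tau$ is the lift of $\nabla F$, so $\Pi w_t=dF=J\Pi w_\tau$. The form $w^*\lambda\circ j=F(q(\tau))\,d\tau$ is closed. Thus $w$ is an end.

It has bounded gradient and relatively compact image, so it is regular by Theorem A. Its limit chords are the paths $t\mapsto(q_*,0,tF(q_*))$, where $q_*$ ranges over the limit circle. ∎

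The same construction with $F=2-\sin^4q$ on $S^1$ gives analytic data in $J^1S^1$ and an end converging at a rate comparable to $\tau^{-1/2}$. So the polynomial rate in Theorem B(b) cannot be replaced by an exponential one.
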